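\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{monster}}
\newtheorem*{thmB}{Theorem \ref{torsion}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Superlinear divergence does not imply acylindrical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a torsion-free Tarski monster in which every non-trivial element is superlinear-divergent, and hence contracting in the sense of Masur--Minsky. So neither property implies acylindrical hyperbolicity, or even the existence of a free subgroup of rank two. The rate of divergence can be any subexponential function. We extend the construction to torsion groups, and deduce a central limit theorem for random walks on some infinite torsion groups.
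\end{abstract}

\maketitle

\section{Introduction}

Each group $G$ comes with a finite symmetric generating set $S$ and its word metric $d$. Quotients are generated by the image of $S$. A \textit{path} of length $|p|=k$ is a sequence $p=(v_0,\dots,v_k)$ in $G$ with $d(v_j,v_{j+1})\leq1$. A \textit{line} is a quasi-isometric embedding $\alpha\colon\Z\to G$, written $n\mapsto\alpha_n$. For any sequence $\alpha$ we put $d(x,\alpha)=\min_n d(x,\alpha_n)$ and $d(p,\alpha)=\min_j d(v_j,\alpha)$.

Throughout, $f\colon\Z_{\geq0}\to\Z_{\geq1}$ is non-decreasing. It is \textit{subexponential} if $\log f(r)/r\to0$. Given $\alpha$ and $f$, we call a path $p$ \textit{short} if $|p|\leq f(d(p,\alpha))$.

\begin{defn}\label{div}
A line $\alpha$ is \textit{$f$-divergent} if there are a function $\pi\colon G\to\R$ and a constant $\theta$ such that
\begin{itemize}
\item $|\pi(\alpha_n)-n|\leq\theta$ for all $n$, and
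\item $|\pi(x)-\pi(y)|\leq\theta$ whenever $x$ and $y$ are the ends of a short path.
\end{itemize}
It is \textit{superlinear-divergent} if this holds for some $f$ with $f(r)/r\to\infty$. An element $g$ has one of these properties if $n\mapsto g^n$ is a line that has it.
\end{defn}

For a superlinear-divergent line, $x\mapsto\alpha_{\lfloor\pi(x)\rfloor}$ is a coarsely Lipschitz retraction under which the balls $B(x,d(x,\alpha)/2)$ have uniformly bounded images. This is the contraction property of Masur--Minsky \cite{MM}, often called \textit{weak contraction}. Behrstock \cite{Beh} proved it for pseudo-Anosov mapping classes. Both properties are invariant under quasi-isometries.

Superlinear divergence in this sense is due to Goldsborough--Sisto \cite{GS}. Their projection comes from an action on a hyperbolic space, and their groups are acylindrically hyperbolic. Chawla--Choi--He--Rafi dispensed with the action and proved the following.

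\begin{thm}[\cite{CCHR}]\label{clt}
Let $G$ have exponential growth and contain a superlinear-divergent line. Let $(Z_n)$ be a simple random walk on $G$. Then there is $\ell$ such that $(d(1,Z_n)-\ell n)/\sqrt n$ converges in law to a centred Gaussian.
\end{thm}

This raises the question of whether the action can always be recovered. If $G$ is not virtually cyclic and has a superlinear-divergent element, or a weakly contracting one, must $G$ be acylindrically hyperbolic?

The answer is yes when the contracting map is the closest point projection \cite{BBF}. There are also positive results for contraction with respect to an invariant path system, see Sisto \cite{Sisto} and Dru\c{t}u--Spriano--Zbinden \cite{DSZ}. The closest negative result is that of Olshanskii--Osin--Sapir \cite{OOS}, who built a Tarski monster whose non-trivial elements are all Morse. The Morse property only bounds the projections of large balls sublinearly \cite{ACGH}, whereas here a constant bound is required. (The term superlinear divergence is used in \cite{ACGH} for a condition equivalent to being Morse.) We show that the answer is no.

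\begin{thmA}
Let $f$ be subexponential and let $H$ be a non-cyclic torsion-free hyperbolic group. Then $H$ has a non-abelian torsion-free quotient in which every proper subgroup is cyclic and every non-trivial element is $f$-divergent.
\end{thmA}

An action on a hyperbolic space with two independent loxodromic elements produces a free subgroup of rank two. Taking $f(r)=r^2+1$ therefore gives the following.

\begin{cor}
There is a finitely generated group, not virtually cyclic, whose non-trivial elements are all superlinear-divergent and weakly contracting, and which is not acylindrically hyperbolic.
\end{cor}

As in \cite{Ol,OOS}, the group is a direct limit of hyperbolic groups. We prove a bounded image estimate for paths in a Dehn filling, with a constant that is known before the filling is chosen. These constants tend to infinity along the sequence. We make each one relevant only very far from $\alpha$, so that the errors can be spread over many short paths. The resulting projection is not the closest point projection.

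In the last section we replace axes of elements by aperiodic lines.

\begin{thmB}
Let $f$ be subexponential. Every non-elementary hyperbolic group has an infinite torsion quotient that contains an $f$-divergent line.
\end{thmB}

We may start from a torsion-free uniform lattice in $\mathrm{Sp}(2,1)$. Its infinite quotients have property (T), hence exponential growth, and Theorem \ref{clt} applies.

\begin{cor}
There are infinite torsion groups, and torsion-free Tarski monsters, on which simple random walk satisfies the central limit theorem of Theorem \ref{clt}.
\end{cor}

Our groups are not finitely presented. We do not settle the question for finitely presented groups, or for exponential $f$.

\section{Steady sequences and fillings}

\subsection{Steady sequences}
Let $\alpha\colon\Z\to G$ be any sequence. An integer $n$ is a \textit{foot} of $x\in G$ if $d(x,\alpha_n)=d(x,\alpha)$.

\begin{defn}
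Let $C$ be a positive integer. We say $\alpha$ is \textit{$C$-steady} if $d(\alpha_n,\alpha_{n+1})\leq C$ for all $n$, and
\begin{equation}\label{steady}
|m-n|\leq C+C\sum_{j=0}^k 2^{-d(v_j,\alpha)/C}
\end{equation}
for every path $(v_0,\dots,v_k)$, every foot $m$ of $v_0$ and every foot $n$ of $v_k$.
\end{defn}

The sum is a length of the kind used by Floyd \cite{Floyd}, measured from $\alpha$ instead of from a point. A $C$-steady sequence is $C'$-steady for every $C'\geq C$. It is also a line, as one sees by applying \eqref{steady} to a geodesic from $\alpha_m$ to $\alpha_n$.

\begin{lem}\label{lift}
Let $\phi\colon G\to\bar G$ be a quotient map, and suppose that $\alpha$ and $\bar\alpha=\phi\circ\alpha$ are $C$-steady. Suppose that $\ker\phi$ has no non-trivial element of length at most $2R+3C^2+1$. Let $(v_0,\dots,v_k)$ be a path in $\bar G$ with $d(v_j,\bar\alpha)\leq R$, and let $n_j$ be a foot of $v_j$, for each $j$. Then there is a path $(u_0,\dots,u_k)$ in $G$ such that $d(u_j,\alpha)=d(v_j,\bar\alpha)$ and $n_j$ is a foot of $u_j$, for each $j$.
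\end{lem}

\begin{proof}
Choose $u_j\in\phi^{-1}(v_j)$ with $d(u_j,\alpha_{n_j})=d(v_j,\bar\alpha_{n_j})$. As $\phi$ does not increase distances, $n_j$ is a foot of $u_j$ and $d(u_j,\alpha)=d(v_j,\bar\alpha)$.

Applying \eqref{steady} to $(v_j,v_{j+1})$ gives $|n_j-n_{j+1}|\leq3C$, so $d(u_j,u_{j+1})\leq2R+3C^2$. Pick $s\in S\cup\{1\}$ with $v_{j+1}=v_j\phi(s)$. Then $u_{j+1}^{-1}u_js$ lies in $\ker\phi$ and has length at most $2R+3C^2+1$. Hence $u_{j+1}=u_js$.
\end{proof}

\subsection{Fillings}
In this subsection $G$ is hyperbolic and $P$ is an infinite, almost malnormal, quasiconvex subgroup. Thus $G$ is hyperbolic relative to $P$ \cite[Theorem 7.11]{Bow}. Choose a finite symmetric set $S'\supset S$ such that $S'\cap P$ generates $P$. Let $\lambda$ be the largest $S$-length of an element of $S'$.

We write $X$ for the \textit{cusped space} of Groves--Manning \cite{GM}. It is obtained from the Cayley graph of $(G,S')$ by attaching a horoball to each coset $gP$. The horoball has vertex set $gP\times\Z_{\geq0}$, and the second coordinate is the \textit{depth}. Vertical edges join $(x,k)$ to $(x,k+1)$. Horizontal edges join $(x,k)$ to $(y,k)$ when $x^{-1}y$ has length between $1$ and $2^k$ in $S'\cap P$. The vertices of depth zero form $G$.

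Two facts hold in every such space. First, for $x,y\in G$,
\begin{equation}\label{compare}
d_{S'\cup P}(x,y)\leq d_X(x,y)\leq d(x,y)\leq\lambda\,4^{d_X(x,y)}.
\end{equation}
Second, let $q$ be a vertex of depth $k$ on a geodesic $\gamma$ of $X$ whose ends lie in $G$. Then
\begin{equation}\label{surface}
d_X(q,\gamma\cap G)\leq k+11.
\end{equation}
Indeed, by \cite[Lemma 3.10]{GM}, a geodesic in a horoball is within Hausdorff distance $4$ of one with the same ends that consists of at most two vertical segments and a horizontal segment of length at most $3$. Apply this to the excursion of $\gamma$ that contains $q$.

For $N\trianglelefteq P$, the \textit{filling} along $N$ is the quotient $\phi\colon G\to\bar G=G/\langle\!\langle N\rangle\!\rangle$. A statement holds \textit{for deep fillings} if it holds whenever $N$ avoids some fixed finite subset of $P-\{1\}$.

\begin{thm}\label{filling}
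There is an integer $\delta$ such that, for each $L$, the following hold for deep fillings.
\begin{enumerate}
\item The kernel of $\phi$ has no non-trivial element of length at most $L$.
\item The group $P/N$ embeds in $\bar G$, and $\bar G$ is hyperbolic relative to it. In particular, $\bar G$ is hyperbolic if $P/N$ is.
\item The cusped space $\bar X$ of $(\bar G,P/N)$, built from the images of $S'$ and $S'\cap P$, has $\delta$-slim triangles.
\end{enumerate}
\end{thm}

The first two parts are due to Osin \cite{OsinFill} and Groves--Manning \cite{GM}. The third is \cite[Proposition 2.3]{AGM}; see also \cite[Section 2]{GM2}. Up to loops and multiple edges, $\bar X$ is the quotient of $X$ by $\ker\phi$. Both \eqref{compare} and \eqref{surface} hold in $\bar X$, with the same $\lambda$.

We call a line in $G$ \textit{transverse} to $P$ if it is a quasi-isometric embedding into $X$. If $g$ has infinite order and is not conjugate into $P$, then it has positive translation length for $d_{S'\cup P}$ \cite[Chapter 4]{OsinRel}. So $n\mapsto g^n$ is transverse to $P$, by \eqref{compare}.

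For a single relatively hyperbolic group, estimates like the next one are known from work on Floyd maps and on divergence \cite{Ger,SistoRel}. We need a constant that does not depend on $N$.

\begin{prop}\label{uniform}
Let $\alpha$ be transverse to $P$. There is $C$ such that $\bar\alpha=\phi\circ\alpha$ is $C$-steady for deep fillings.
\end{prop}

\begin{proof}
We call a constant \textit{uniform} if it does not depend on $N$.

\textit{Step 1: $\bar\alpha$ is a uniform quasigeodesic in $\bar X$.} By the local-to-global principle for quasigeodesics \cite[Chapter 3]{CDP}, there is a uniform $L$ for which it suffices to prove that $d_{\bar X}(\bar\alpha_m,\bar\alpha_n)=d_X(\alpha_m,\alpha_n)$ whenever $|m-n|\leq L$. The left side equals $d_X(\alpha_m,z\alpha_n)$ for some $z\in\ker\phi$, and is at most the right side. So $d_X(\alpha_n,z\alpha_n)$ is uniformly bounded. By \eqref{compare}, so is the length of $\alpha_n^{-1}z\alpha_n\in\ker\phi$. For deep fillings this forces $z=1$.

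\textit{Step 2: geodesics that stay far away have bounded image.} For $x\in\bar G$, choose $\sigma(x)\in\Z$ so that $\bar\alpha_{\sigma(x)}$ is closest to $x$ in $\bar X$. By Step 1 and the usual properties of projection to a quasigeodesic in a hyperbolic space, there is a uniform integer $E$ such that
\begin{itemize}
\item $|\sigma(\bar\alpha_n)-n|\leq E$ for all $n$;
\item $|\sigma(x)-\sigma(y)|\leq E$ if $d(x,y)\leq1$;
\item if $|\sigma(x)-\sigma(y)|>E$, then each geodesic of $\bar X$ from $x$ to $y$ has a vertex within $E$ of $\bar\alpha$.
\end{itemize}
Let $D(x,y)$ be the least value of the word distance $d(z,\bar\alpha)$, where $z$ ranges over the points of $\bar G$ that lie on some geodesic of $\bar X$ from $x$ to $y$. A vertex within $E$ of $\bar\alpha$ has depth at most $E$. Putting $E'=\lambda4^{2E+11}$, we get from \eqref{surface} and \eqref{compare} that
\begin{equation}\label{bgi}
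D(x,y)>E'\quad\Longrightarrow\quad|\sigma(x)-\sigma(y)|\leq E.
\end{equation}

\textit{Step 3: from paths to geodesics.} Take a geodesic triangle in $\bar X$ with corners $x,y,v\in\bar G$. A point $z\in\bar G$ on the side $[x,y]$ is within $\delta$ of a vertex on another side, and that vertex has depth at most $\delta$. By \eqref{surface} and \eqref{compare}, this other side contains a point of $\bar G$ at word distance at most $B=\lambda4^{2\delta+11}$ from $z$. Therefore
\[D(x,y)\geq\min\{D(x,v),D(v,y)\}-B.\]
So $\mu(x,y)=2^{-D(x,y)/(2B)}$ satisfies $\mu(x,y)\leq\sqrt2\max\{\mu(x,v),\mu(v,y)\}$.

Frink's chain argument now gives, for any $v_0,\dots,v_k$ with $k\geq1$,
\[\mu(v_0,v_k)\leq2T,\qquad\text{where }T=\sum_{j=0}^{k-1}\mu(v_j,v_{j+1}).\]
To see this, pick a term $\mu(v_j,v_{j+1})$ such that the terms before it, and the terms after it, each sum to at most $T/2$. This cuts the chain into at most three non-empty pieces. By induction on $k$, the value of $\mu$ on the ends of each piece is at most $T$. Two uses of the inequality above give $\mu(v_0,v_k)\leq2T$.

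Define the \textit{weight} of a path $p=(v_0,\dots,v_k)$ to be $W(p)=\sum_j2^{-d(v_j,\bar\alpha)/(2B)}$. For consecutive vertices, $D(v_j,v_{j+1})$ is the smaller of $d(v_j,\bar\alpha)$ and $d(v_{j+1},\bar\alpha)$. Hence $\mu(v_0,v_k)\leq4W(p)$. Put $\eta=\frac14\,2^{-E'/(2B)}$. By \eqref{bgi}, if $W(p)<\eta$ then $|\sigma(v_0)-\sigma(v_k)|\leq E$.

\textit{Step 4: arbitrary paths.} Divide the vertices of $p$ into consecutive blocks, closing each block as soon as its weight reaches $\eta$. There are at most $1+W(p)/\eta$ blocks. A block without its last vertex has weight less than $\eta$. So $\sigma$ changes by at most $2E$ across a block, and by at most $E$ from one block to the next. Thus
\begin{equation}\label{sigma}
|\sigma(v_0)-\sigma(v_k)|\leq3E\bigl(1+W(p)/\eta\bigr).
\end{equation}

Finally, let $m$ be a foot of $x$. The vertices of a word geodesic from $\bar\alpha_m$ to $x$ lie at distances $0,1,2,\dots$ from $\bar\alpha$, so its weight is at most $\sum_{r\geq0}2^{-r/(2B)}$. By \eqref{sigma}, $|\sigma(x)-m|$ is uniformly bounded. Hence \eqref{sigma} implies \eqref{steady} for a uniform $C\geq2B$. We also take $C\geq\sup_nd(\alpha_n,\alpha_{n+1})$.
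\end{proof}

The next lemma is known, see \cite[Section 4]{GM2}. It follows quickly from the above.

\begin{lem}\label{tf}
Suppose that $G$ is torsion-free. For deep fillings with $P/N$ torsion-free, the group $\bar G$ is torsion-free.
\end{lem}

\begin{proof}
An element $\bar g$ of finite order moves some vertex $q$ of $\bar X$ by at most a constant $M=M(\delta)$; see \cite[Lemma III.$\Gamma$.3.3]{BH}. If $q$ has depth greater than $M$, then $\bar g$ preserves a horoball. It is then conjugate into $P/N$, and so trivial.

Otherwise, by \eqref{compare}, $\bar g$ is conjugate to $\phi(g)$ for one of the finitely many $g\in G$ of length at most $\lambda4^{3M}$. If $g$ is not conjugate into $P$, then $\phi(g)$ has infinite order for deep fillings, by Proposition \ref{uniform}. So $g$ is conjugate into $P$, and again $\bar g=1$.
\end{proof}

\section{The proof}

Fix a subexponential $f$. We shall obtain the projection from McShane's formula for extending Lipschitz functions.

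\begin{lem}\label{extend}
Let $\alpha\colon\Z\to G$ be a sequence with $d(\alpha_n,\alpha_{n+1})$ bounded. Suppose there is $K$ such that $|m-n|\leq Kk$ whenever $\alpha_m$ is joined to $\alpha_n$ by a concatenation of $k\geq1$ short paths. Then $\alpha$ is an $f$-divergent line.
\end{lem}

\begin{proof}
Let $d_f(x,y)$ be the least number of short paths needed to join $x$ to $y$. Paths of length at most one are short, so $d_f$ is a metric and $d_f\leq d$. By hypothesis $|m-n|\leq Kd_f(\alpha_m,\alpha_n)+K$. In particular, $\alpha$ is a line. Put
\[\pi(x)=\inf_{n\in\Z}\bigl(n+Kd_f(x,\alpha_n)\bigr).\]
Then $m-K\leq\pi(\alpha_m)\leq m$ for all $m$. By the triangle inequality, $\pi$ is finite everywhere and $K$-Lipschitz for $d_f$. So Definition \ref{div} holds with $\theta=K$.
\end{proof}

\begin{prop}\label{limit}
There is a function $\Phi$, depending only on $f$, with the following property. Let $G_1\to G_2\to\cdots$ be quotient maps with direct limit $G$, let $C_1<C_2<\cdots$ be positive integers, and let $\alpha$ be a sequence in $G_1$. Suppose that, for each $i$,
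\begin{itemize}
\item the image of $\alpha$ in $G_i$ is $C_i$-steady, and
\item the kernel of $G_i\to G_{i+1}$ has no non-trivial element of length at most $\Phi(C_{i+1})$.
\end{itemize}
Then the image of $\alpha$ in $G$ is an $f$-divergent line.
\end{prop}

\begin{proof}
Put $F(r)=r+f(r)$, and write $F^k$ for its $k$th iterate. As $f$ is subexponential, for each $C$ there is a least positive integer $\rho(C)$ such that
\begin{equation}\label{cheap}
C\,(f(r)+1)\,2^{-r/C}\leq1\quad\text{for all }r\geq\rho(C).
\end{equation}
Define
\[\rho'(C)=F^C(\rho(C)),\qquad R(C)=F^C(\rho'(C)),\qquad\Phi(C)=2R(C)+3C^2+1.\]
All four functions of $C$ are non-decreasing, and $\rho'(C)\geq C$. We write $\alpha$ for each image of $\alpha$.

We claim that \eqref{steady} holds in $G$, with $C=C_i$, for every path whose vertices all lie within $R(C_{i+1})$ of $\alpha$. Choose a foot for each vertex of such a path, and lift the path to $G_1$. For large $l$, the distance in $G_l$ from each vertex to the point of $\alpha$ given by its chosen foot is the same as in $G$. Distances in $G_l$ are never smaller than in $G$. So the image of the lift in $G_l$ has the same distances to $\alpha$ as the original path, and the chosen feet are still feet. Now apply Lemma \ref{lift} to $G_j\to G_{j+1}$ for $j=l-1,\dots,i$ in turn, with constants $C_{j+1}$ and $R(C_{j+1})$. This gives a path in $G_i$ with the same distances and the same chosen feet, and the claim follows.

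Let $p_1,\dots,p_k$ be short paths in $G$ whose concatenation joins $\alpha_m$ to $\alpha_n$. Choose a foot at each junction, and use the feet $m$ and $n$ at the two ends. Put $r_j=d(p_j,\alpha)$. Every vertex of $p_j$ lies within $F(r_j)$ of $\alpha$, so
\begin{equation}\label{slow}
r_{j+1}\leq F(r_j)\quad\text{and}\quad r_j\leq F(r_{j+1}).
\end{equation}

We group the paths into consecutive runs. Suppose a run is to begin with $p_j$. Let $i\geq1$ be least such that $r_j<\rho'(C_{i+1})$. The run consists of the $C_i$ paths starting with $p_j$, or of all the remaining paths if there are fewer. By \eqref{slow}, its vertices lie within $F^{C_i}(r_j)\leq R(C_{i+1})$ of $\alpha$, so the claim applies to it. A short path at distance $r$ from $\alpha$ contributes at most $C_i(f(r)+1)2^{-r/C_i}$ to the right side of \eqref{steady}.

\textit{Case 1: $i\geq2$.} Here $r_j\geq\rho'(C_i)$. By \eqref{slow}, each path of the run is at distance at least $\rho(C_i)$ from $\alpha$. As $r_k=0$, the run does not contain $p_k$, so it has exactly $C_i$ paths. By \eqref{cheap}, the feet at its ends differ by at most $2C_i$.

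\textit{Case 2: $i=1$.} Put $K_0=\max_rC_1(f(r)+1)2^{-r/C_1}$, and note that $K_0\geq2$. If the run has $t\geq1$ paths, the feet at its ends differ by at most $C_1+K_0t$.

In both cases the difference is at most $K=C_1+K_0$ times the number of paths in the run. Summing over the runs gives $|m-n|\leq Kk$, and Lemma \ref{extend} applies.
\end{proof}

It remains to choose the subgroups to be filled. The following is a variant of standard constructions of malnormal free subgroups; compare \cite{Kap} and \cite[Theorem 6.14]{DGO}.

\begin{lem}\label{peripheral}
Let $G$ be torsion-free hyperbolic and let $Q$ be a non-cyclic subgroup. Let $s\in G$, and let $g_1,\dots,g_l\in G$ be non-trivial. There are $a,b\in Q$ and $c\in QsQ$ that freely generate a malnormal quasiconvex subgroup $P$ containing no conjugate of any $g_j$.
\end{lem}

\begin{proof}
Call two non-trivial elements \textit{commensurable} if they have conjugate non-zero powers. Write $E(x)$ for the maximal cyclic subgroup containing $x\neq1$. We use two standard facts from \cite[Sections 2--3]{Ol}.
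\begin{itemize}
\item The group $Q$ contains infinitely many elements that are pairwise non-commensurable in $G$.
\item Given $x,y\neq1$ and $M$, there is $L$ as follows. If paths labelled by powers of $x$ and of $y$ stay $M$-close for length $L$, then $x$ and $y$ are commensurable. If moreover $x=y$, then the paths start in the same left coset of $E(x)$, and they run in the same direction exactly when their exponents have the same sign.
\end{itemize}

Choose $x_1,y_1,x_2,y_2,x_3,y_3\in Q$ that are not commensurable with each other or with any $g_j$. Put $t_1=t_2=1$ and $t_3=s$. For large $n$ let $u_i=x_i^nt_iy_i^n$, and take $(a,b,c)=(u_1,u_2,u_3)$.

A reduced word in the $u_i^{\pm1}$ spells a path made of \textit{syllables} $x_i^{\pm n}$, $y_i^{\pm n}$ and of bounded pieces $t_i^{\pm1}$. Consecutive syllables are powers of non-commensurable elements, so they backtrack by an amount independent of $n$. By the local-to-global principle, for large $n$ all these paths are quasigeodesics with constants independent of $n$. So $P=\langle u_1,u_2,u_3\rangle$ is quasiconvex and free on the $u_i$. Each non-trivial $w\in P$ preserves a bi-infinite path of this kind. If $w$ were conjugate to $g_j$, this path would stay within a distance independent of $n$ of a coset of $\langle g_j\rangle$. For large $n$, that contradicts the second fact.

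Now let $1\neq w\in P\cap zPz^{-1}$. Then $w$ preserves two such paths. In the first, each letter $u_i^{\pm1}$ starts at a point of $P$, and in the second it starts at a point of $zP$. The paths have the same endpoints at infinity, so they are $M$-close with $M$ independent of $n$. Orient them in the same direction.

By the second fact, a syllable of one path has bounded overlap with each syllable of the other that is a power of a different element. So for large $n$, each syllable runs alongside a single syllable with the same label, apart from bounded pieces at its ends. Consecutive syllables are matched with consecutive syllables. After reversing both paths if necessary, an occurrence of $u_i$ starting at $v\in P$ is therefore matched with one starting at $v'\in zP$. Put $e=v^{-1}v'$. The first syllables give $e\in E(x_i)$. As $e$ commutes with $x_i$, the second syllables give $t_i^{-1}et_i\in E(y_i)$. Since $x_i$ and $y_i$ are not commensurable, $e=1$. Hence $z\in P$.
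\end{proof}

\begin{thm}\label{monster}
Let $f$ be subexponential and let $H$ be a non-cyclic torsion-free hyperbolic group. Then $H$ has a non-abelian torsion-free quotient in which every proper subgroup is cyclic and every non-trivial element is $f$-divergent.
\end{thm}

\begin{proof}
Enlarging $f$, we may assume $f(r)\geq r$. Enumerate $H$ as $h_0,h_1,\dots$, and enumerate $H\times H\times S$ as $(x_i,y_i,s_i)$ for $i\geq0$. Put $G_0=H$ and $C_0=1$.

Suppose that the non-abelian torsion-free hyperbolic group $G_i$ has been built. Let $Q$ be the image of $\langle x_i,y_i\rangle$ in $G_i$ if this image is non-cyclic, and let $Q=G_i$ otherwise. Apply Lemma \ref{peripheral} to $Q$, to $s_i$, and to those of $h_0,\dots,h_i$ that are non-trivial in $G_i$. We obtain $P=\langle a,b,c\rangle$, and the corresponding lines $n\mapsto h_j^n$ are transverse to $P$. Proposition \ref{uniform} gives $C_{i+1}>C_i$ such that all of these lines are $C_{i+1}$-steady in deep fillings.

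Let $N$ be the normal closure in $P$ of
\[w=c\,ab\,a^2b\cdots a^tb.\]
Then $P/N$ is free on $a$ and $b$. For large $t$ the word $w$ satisfies $C'(1/6)$. By Greendlinger's lemma, each non-trivial element of $N$ then has length more than $|w|/2$ in $a,b,c$. So the filling is as deep as we wish. Choose $t$ large enough that, for the filling $G_{i+1}$,
\begin{itemize}
\item the lines above are $C_{i+1}$-steady;
\item the kernel has no non-trivial element of length at most $\Phi(C_{i+1})$;
\item the group $G_{i+1}$ is torsion-free and hyperbolic.
\end{itemize}
This is possible by Theorem \ref{filling} and Lemma \ref{tf}. Since $\Phi\geq4$, two non-commuting generators of $G_i$ still do not commute. The image of $Q$ in $G_{i+1}$ contains $c$, and hence contains $s_i$.

The direct limit $G$ is torsion-free and non-abelian. If $h_l$ is non-trivial in $G$, then $n\mapsto h_l^n$ is $C_i$-steady in $G_i$ for all $i>l$. Proposition \ref{limit}, applied to this tail of the sequence, shows that $h_l$ is $f$-divergent in $G$.

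Two elements that do not commute in $G$ generate a non-cyclic subgroup of every $G_i$. By construction, they generate $G$. So every proper subgroup of $G$ is abelian. To see that it is cyclic, it suffices to show that $\langle g\rangle$ has finite index in the centralizer of $g$, for each $g\neq1$.

Let $\pi$ and $\theta$ be as in Definition \ref{div} for $g$. Put $\ell=d(1,g)$ and fix an integer $M>\theta$. Suppose $z$ commutes with $g$ and $d(z,\langle g\rangle)\geq(M+1)\ell$. All the points $zg^n=g^nz$ are at this same distance from $\langle g\rangle$, and consecutive ones are $\ell$ apart. So $zg^n$ is joined to $zg^{n+M}$ by a short path. Therefore $\pi(zg^{kM})\leq\pi(z)+k\theta$ for all $k\geq0$. On the other hand $d(zg^{kM},g^{kM})=d(z,1)$, so $\pi(zg^{kM})\geq kM-\theta-\theta\,d(z,1)$. This is a contradiction for large $k$. Hence the centralizer lies within $(M+1)\ell$ of $\langle g\rangle$, as required.
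\end{proof}

\section{Generalization to torsion groups}

Propositions \ref{uniform} and \ref{limit} do not require $\alpha$ to be periodic. We now choose lines that remain transverse to every virtually cyclic subgroup that we need to fill.

Let $H$ be a non-elementary hyperbolic group, and let $a,b$ freely generate a quasi-isometrically embedded subgroup. The substitution $a\mapsto abba$, $b\mapsto baab$ has two-sided fixed words $\omega$ and $\omega'$ with $\omega_{-1}\omega_0=aa$ and $\omega'_{-1}\omega'_0=ab$. They agree at all negative indices. The finite subwords of each are those of the Thue--Morse word, and each such subword occurs in every sufficiently long one.

Define $\beta$ and $\gamma$ by $\beta_0=\gamma_0=1$, $\beta_{n+1}=\beta_n\omega_n$ and $\gamma_{n+1}=\gamma_n\omega'_n$. Define $\tau$ by $\tau_n=\gamma_n$ and $\tau_{-n}=\beta_n$ for $n\geq0$. These are the three geodesics of an infinite tripod in the Cayley tree of $\langle a,b\rangle$. So they are lines in $H$.

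\begin{lem}\label{tripod}
Let $G$ be a hyperbolic quotient of $H$ in which $\beta,\gamma,\tau$ are lines. Let $P$ be a maximal infinite virtually cyclic subgroup of $G$. Then all three lines are transverse to $P$.
\end{lem}

\begin{proof}
Recall that $P$ is quasiconvex and almost malnormal. Let $\alpha$ be one of the three lines. We claim that for each $t$ there is a bound on $|m-n|$ whenever $\alpha_m$ and $\alpha_n$ lie within $t$ of a common left coset of $P$.

Suppose not. By quasiconvexity, there is $t'$ such that arbitrarily long segments of $\alpha$ lie within $t'$ of left cosets of $P$. At least half of such a segment is labelled, in one direction, by a subword of the Thue--Morse word. It follows that every such subword labels a sequence lying within $t'$ of a coset. After translating, every finite segment of $\beta$ or $\gamma$ lies within $t'$ of a coset. Only finitely many cosets come within $t'$ of $1$. So all of $\beta$ lies within $t'$ of one coset $gP$, and all of $\gamma$ lies within $t'$ of one coset $g'P$.

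Thus the endpoints of $\beta$ in $\partial G$ are the two limit points of $gPg^{-1}$, and those of $\gamma$ are the two limit points of $g'Pg'^{-1}$. The lines $\beta$ and $\gamma$ share their negative endpoint. Two-ended subgroups of a hyperbolic group that share one limit point share both, so the positive endpoints also agree. But these are the two endpoints of the line $\tau$. This contradiction proves the claim.

Now take a geodesic for $d_{S'\cup P}$ between two points of $\alpha$. Its vertices lie at uniformly bounded word distance from any word quasigeodesic with the same ends and given constants \cite[Lemma 8.8]{Hru}. In particular, they are uniformly close to $\alpha$. By the claim, each of its edges then has uniformly bounded word length. So on $\alpha$ the metric $d$ is at most a constant multiple of $d_{S'\cup P}$. By \eqref{compare}, $\alpha$ is transverse to $P$.
\end{proof}

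\begin{thm}\label{torsion}
Let $f$ be subexponential. Every non-elementary hyperbolic group has an infinite torsion quotient that contains an $f$-divergent line.
\end{thm}

\begin{proof}
Enumerate $H$, and put $G_0=H$ and $C_0=1$. Suppose $G_i$ is a hyperbolic quotient in which $\beta,\gamma,\tau$ are lines. It is infinite, so there is a first element $h$ of $H$ whose image in $G_i$ has infinite order. Let $P$ be the maximal virtually cyclic subgroup of $G_i$ containing $h$. By Lemma \ref{tripod} and Proposition \ref{uniform}, there is $C_{i+1}>C_i$ such that all three lines are $C_{i+1}$-steady in deep fillings.

Choose $e\geq1$ with $\langle h^e\rangle$ normal in $P$, and let $G_{i+1}$ be the filling along $N=\langle h^{et}\rangle$. The group $P/N$ is finite. For large $t$, the group $G_{i+1}$ is hyperbolic, the three lines are $C_{i+1}$-steady in it, and the kernel has no non-trivial element of length at most $\Phi(C_{i+1})$. Steady sequences are lines, so the induction continues.

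Every element of $H$ has finite order in some $G_i$, so the direct limit is a torsion group. By Proposition \ref{limit}, the image of $\beta$ in it is an $f$-divergent line. In particular, the limit is infinite.
\end{proof}

\end{document}
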